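\documentclass[11pt,a4paper,abstract=true,headings=small]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Optimal unique continuation estimates at low energies under a lower Ricci curvature bound}
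\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest energy range and the best constant in the unique continuation estimate of Rose and Tautenhahn for Schr\"odinger operators and $(R,\rho)$-relatively dense sets, for every lower Ricci curvature bound and every dimension $n\geq2$. For the Laplacian we obtain energy ranges which do not shrink as $\rho\to0$ and which apply to all thick sets. If the Ricci curvature is non-negative, the range extends up to $\pi^2/(4R^2)$, the threshold in Beurling's sampling theorem. This value is optimal in every dimension $n\geq10$.
\end{abstract}

\section{Introduction and main results}

Consider a complete connected Riemannian manifold $M$ of dimension $n\geq2$, a measurable set $S\subset M$, and a Schr\"odinger operator $H$ in $L^2(M)$. This article concerns the estimate
\begin{equation}\label{UC}
\chi_I(H)\one_S\chi_I(H)\geq\kappa\,\chi_I(H)\qquad\text{for all Borel sets }I\subset(-\infty,E].
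\end{equation}
It says that $\|f\|_S^2\geq\kappa\|f\|^2$ on the spectral subspace up to energy $E$, where $\|\cdot\|_S$ and $\|\cdot\|$ are the norms of $L^2(S)$ and $L^2(M)$. We ask for the largest $E$ and $\kappa$ which work simultaneously for all manifolds with a given lower Ricci curvature bound.

For the Laplacian in $\R^n$, every thick set satisfies \eqref{UC} at every energy \cite{LogS}. Related to this is Beurling's sampling theorem \cite{Beu}: a function with spectrum in $[0,E]$ is controlled by its values on any set of covering radius $R$, provided $R\sqrt E<\pi/2$. Both results rely on analyticity. For operators with rough coefficients, Stollmann and Stolz \cite{SS} proved \eqref{UC} at low energies; see also \cite{BST}.

Rose and Tautenhahn \cite{RT} proved a low energy estimate on manifolds of dimension $n\geq3$ whose Ricci curvature is bounded below. Under the same curvature assumption, Deleporte and Rouveyrol \cite{DR} showed that thickness is necessary for a spectral inequality. Deleporte, Lagac\'e and Rouveyrol \cite{DLR} reached all energies under a two-sided bound on the sectional curvature. Lenz and Stollmann \cite{LS} derived \eqref{UC} for thick sets from volume doubling and a Poincar\'e inequality, with $E$ and $\kappa$ proportional to the density of $S$. In \cite{RT} and \cite{LS}, the energy range shrinks to zero with that density. Sampling theorems for the Laplacian with $R\sqrt E\leq c$, where $c$ is small and depends on the geometry, can be found in \cite{Pes,CKP}.

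We now fix the setting. Let $\Delta\geq0$ be the Laplacian and $\cE(f)=\|\nabla f\|^2$ its form on $W^{1,2}(M)$. As in \cite{RT}, let $\cV_\pm$ be non-negative forms such that $\cE+\cV_+$ is densely defined and closed, and such that on its domain
\begin{equation}\label{rel}
\cV_-(f)\leq a(\cE+\cV_+)(f)+b\|f\|^2
\end{equation}
for some $a\in[0,1)$ and $b\geq0$. The operator $H$ is the one associated with $\cE+\cV_+-\cV_-$. The set $S$ is \emph{$(R,\rho)$-relatively dense} if for each $x\in M$ the set $S\cap B_R(x)$ contains a ball $B_\rho(y)$. It is \emph{$(R,\gamma)$-thick} if $\Vol(S\cap B_R(x))\geq\gamma\Vol B_R(x)$ for each $x\in M$.

Let $M_K^n$ be the model space of constant curvature $K$. We write $h=\sn_K^{n-1}$ for its radial volume density and $\Vol_K(r)$ for the volume of its balls. Put $R_K=\min\{R,\pi/\sqrt K\}$ if $K>0$, and $R_K=R$ otherwise. For $0<\rho<R_K$ and $\beta\geq0$, let $\lambda(\beta)$ be the lowest Neumann eigenvalue of $\Delta+\beta\one_{B_\rho}$ on the concentric ball $B_{R_K}\subset M_K^n$. As $\beta\to\infty$, it increases strictly to
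\[
\lambda_*=\inf\Bigl\{\int_\rho^{R_K}u'^2h\ :\ u(\rho)=0,\ \int_\rho^{R_K}u^2h=1\Bigr\}>0.
\]
Define
\[
E_*=(1-a)\lambda_*-b,\qquad
\kappa_*(E)=\sup_{\beta>0}\frac1\beta\Bigl(\lambda(\beta)-\frac{E+b}{1-a}\Bigr).
\]
Then $\kappa_*(E)>0$ for $-b\leq E<E_*$. Since $H\geq-b$, smaller energies play no role.

\begin{theorem}\label{thm1}
Fix $n\geq2$, $K\in\R$, $0<\rho<R_K$, $a$ and $b$. Consider all $n$-dimensional $M$ with $\Ric\geq(n-1)K$, all $(R,\rho)$-relatively dense $S\subset M$, and all $H$ as above.
\begin{enumerate}[(i)]
\item If $-b\leq E<E_*$, then \eqref{UC} holds with $\kappa=\kappa_*(E)$.
\item For these $E$, no larger constant works for the whole class.
\item If $E\geq E_*$, no positive constant works for the whole class.
\end{enumerate}
\end{theorem}

Thus, for general form perturbations, the energy range has to shrink as $\rho\to0$. For the Laplacian it does not.

\begin{theorem}\label{thm2}
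Let $H=\Delta$, let $\Ric\geq-k$ with $k\geq0$, and let $S$ be $(R,\gamma)$-thick.
\begin{enumerate}[(i)]
\item If $E>0$ and $\omega:=\sqrt E\int_0^R\exp(r\sqrt{E+k}+kr^2/2)\,\dd r<1$, then \eqref{UC} holds with
\[
\kappa=\gamma(1-\omega)^2\,\frac{\Vol_K(R)}{\Vol_K(2R)},\qquad K=-\frac k{n-1}.
\]
\item For each $\tau\in(0,\pi/2)$ there are $k_0=k_0(n,\tau)>0$ and $\kappa=\kappa(n,\tau,\gamma)>0$ such that \eqref{UC} holds with $E=\tau^2/R^2$ whenever $kR^2\leq k_0$.
\end{enumerate}
\end{theorem}

The number $\pi/2$ cannot be increased, even for relatively dense sets.

\begin{theorem}\label{thm3}
Let $n\geq10$, $R>0$ and $E>\pi^2/(4R^2)$. There are $\rho\in(0,R)$, closed $n$-manifolds $M_J$ with $\Ric>0$, $(R,\rho)$-relatively dense sets $S_J\subset M_J$, and Laplace eigenfunctions $f_J$ with eigenvalue at most $E$, such that $\|f_J\|_{S_J}/\|f_J\|\to0$ as $J\to\infty$.
\end{theorem}

\begin{corollary}\label{cor}
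Let $n\geq10$ and $H=\Delta$. Then $E\leq\pi^2/(4R^2)$ if and only if for each $\rho\in(0,R)$ there is $\kappa>0$ such that \eqref{UC} holds for all $n$-manifolds with $\Ric\geq0$ and all $(R,\rho)$-relatively dense sets. The bound on $E$ is sufficient in every dimension $n\geq2$.
\end{corollary}

\begin{remark}\label{rem}
\begin{enumerate}[(i)]
\item Let $K=a=b=0$ and $n\geq3$. In \cite{RT}, the energy range is of order $\rho^{n-2}/R^n$ and $\kappa$ is of order $(\rho/R)^n(1+\ln(R/\rho))^{-2}$. In \cite{LS} there is no logarithm, but the energy range is of order $\rho^n/R^{n+2}$. Theorem~\ref{thm1} contains the bound
\begin{equation}\label{explicit}
\kappa_*(E)\geq(\rho/R)^n\bigl(1-\sqrt{ER^n\rho^{2-n}}\bigr)^2,\qquad0\leq E<\rho^{n-2}/R^n.
\end{equation}
\item We do not need the assumption $\diam M>3R$ of \cite{RT}. The optimality in Theorem~\ref{thm1} refers to the class without this assumption.
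\item For $k=0$, the condition in Theorem~\ref{thm2}(i) reads $R\sqrt E<\ln2$. This is the constant in the Euclidean sampling estimates of \cite{Gro,AGH}.
\item For the Laplacian, we claim optimality of the energy range only for the curvature bound $0$ and $n\geq10$.
\end{enumerate}
\end{remark}

The proof of Theorem~\ref{thm1} uses the coupling argument of \cite{BLS} and the Vorono\"{\i} cells of \cite{SS,RT}. We compare with the model space at each finite coupling constant, so that no semigroup estimate is needed and nothing is lost. For Theorem~\ref{thm2}(ii), we show that smallness on $S$ passes from $f$ to $\psi(\Delta)f$. This reduces the problem to approximate eigenfunctions, to which a gradient estimate in the spirit of \cite{ZY} applies.

For Theorem~\ref{thm3}, we change a round sphere near finitely many nodal points of an eigenfunction. There we switch repeatedly between oscillations in two angular variables, as in the counterexamples of Pli\'s and Miller \cite{Pli,Mil}; see also \cite{KLP}. We confine the essential changes of the coefficients to very thin tubes. Their negative curvature can then be removed by a time change, an idea taken from \cite{Stu,CMT}. We also use slowly varying cones, as in \cite{CN} and in the counterexample to strong unique continuation in \cite{DZ}, and the warped products of \cite{Lot}.

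Theorem~\ref{thm1} is proved in Section~\ref{s2} and Theorem~\ref{thm2} in Section~\ref{s3}. Section~\ref{s4} provides a local model, from which Theorem~\ref{thm3} and Corollary~\ref{cor} are deduced in Section~\ref{s5}.

\section{Comparison at finite coupling and the optimal constants}\label{s2}

Let $\phi_\beta$ be the ground state belonging to $\lambda(\beta)$. It is radial, positive and $C^1$. We normalize it by $\int_0^{R_K}\phi_\beta^2h=1$.

\begin{proposition}\label{comparison}
If $\Ric\geq(n-1)K$ and $S$ is $(R,\rho)$-relatively dense, then $\Delta+\beta\one_S\geq\lambda(\beta)$ for all $\beta\geq0$.
\end{proposition}

\begin{proof}
Put $\phi=\phi_\beta$ and $q=\beta\one_{[0,\rho)}-\lambda(\beta)$, so that $(h\phi')'=q\phi h$. Since $0\leq\lambda(\beta)\leq\beta$, the function $h\phi'$ is non-decreasing on $[0,\rho]$ and non-increasing on $[\rho,R_K]$. It vanishes at both ends, hence it is non-negative. For $L\leq R_K$ and real $u\in C^1[0,L]$, integration by parts gives
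\begin{equation}\label{picone}
\int_0^L(u'^2+qu^2)h=\int_0^L\phi^2\bigl((u/\phi)'\bigr)^2h+\frac{h\phi'u^2}{\phi}(L)\geq0.
\end{equation}
By the layer cake formula, the left-hand side remains non-negative if $h$ is multiplied by a bounded, non-negative, non-increasing function.

The balls $B_R(p)$ with $B_\rho(p)\subset S$ cover $M$. Choose a locally finite subcover with centres $p_1,p_2,\dots$. Let $G_i$ be the set of those $x$ for which $i$ is the least index minimizing $d(x,p_i)$. These sets partition $M$, and $G_i\subset B_R(p_i)$. By the triangle inequality, $G_i$ contains every minimizing geodesic from $p_i$ to a point of $G_i$.

In polar coordinates around $p_i$, the set $G_i$ therefore consists, up to a null set, of initial segments of rays of length at most $R_K$. On each of them, the volume density divided by $h$ is non-increasing by Bishop's theorem. Thus \eqref{picone} yields
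\[
\int_{G_i}\bigl(|\nabla f|^2+\beta\one_{B_\rho(p_i)}|f|^2\bigr)\geq\lambda(\beta)\int_{G_i}|f|^2,\qquad f\in C_c^\infty(M).
\]
Summing over $i$ proves the claim.
\end{proof}

\begin{lemma}\label{spindle}
Let $u\in C^1[0,R_K]$ be real. There are closed $n$-manifolds $M_i$ of sectional curvature at least $K$, $(R,\rho)$-relatively dense sets $S_i\subset M_i$, and $f_i\in W^{1,2}(M_i)$ with
\[
\bigl(\|f_i\|^2,\ \|f_i\|_{S_i}^2,\ \cE(f_i)\bigr)\to\Bigl(\int_0^{R_K}u^2h,\ \int_0^\rho u^2h,\ \int_0^{R_K}u'^2h\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\psi_0$ be smooth and concave on $[0,1]$ and equal to $\min\{s,1-s\}$ outside $(1/3,2/3)$. Put $F(x,y)=(x+y)\psi_0(x/(x+y))$ for $x,y>0$. This function is concave, homogeneous of degree one, non-decreasing in each variable, and at most $\min\{x,y\}$. By Euler's identity, if positive functions $\psi_1,\psi_2$ satisfy $\psi''+K\psi\leq0$, then so does $F(\psi_1,\psi_2)$.

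For $0<r_-<r_+<R_K$ and small $\varepsilon>0$, put
\[
\psi(r)=F\bigl(F(\sn_K(r-r_-),\varepsilon\sn_Kr),\ \sn_K(r_+-r)\bigr),\qquad r_-<r<r_+.
\]
Then $\dd r^2+\psi^2g_{\bS^{n-1}}$ is a smooth metric on $\bS^n$, and $-\psi''/\psi\geq K$. The function $\psi'^2+K\psi^2$ is non-increasing where $\psi'>0$ and non-decreasing where $\psi'<0$. It equals $1$ at $r_\pm$, and it is at most $1$ where $\psi'=0$ because $\varepsilon$ is small. Hence $(1-\psi'^2)/\psi^2\geq K$, and all sectional curvatures are at least $K$.

Any two points can be joined through one of the poles by a path of length at most $r_+-r_-<R$. So the ball $\{r<r_-+\rho\}$ is $(R,\rho)$-relatively dense. As $\varepsilon\to0$, we have $\psi/\varepsilon\to\sn_K$ boundedly on $(r_-,r_+)$. Take $f=(\varepsilon^{n-1}\Vol\bS^{n-1})^{-1/2}u(r)$, let $\varepsilon\to0$, and then let $r_-\to0$ and $r_+\to R_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
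Put $\mu=(E+b)/(1-a)$.

(i) By \eqref{rel}, $H\geq(1-a)\Delta-b$. Hence $\cE(f)\leq\mu\|f\|^2$ on the range of $\chi_I(H)$. Proposition~\ref{comparison} gives $\beta\|f\|_S^2\geq(\lambda(\beta)-\mu)\|f\|^2$ for every $\beta>0$.

(ii) Suppose first that $\mu>0$. The function $(\lambda(\beta)-\mu)/\beta$ tends to $-\infty$ at $0$, tends to $0$ at $\infty$, and is positive somewhere. At a maximum point $\beta$, the Feynman--Hellmann formula gives
\begin{equation}\label{FH}
\int_0^\rho\phi_\beta^2h=\lambda'(\beta)=\kappa_*(E),\qquad
\int_0^{R_K}\phi_\beta'^2h=\lambda(\beta)-\beta\lambda'(\beta)=\mu.
\end{equation}
If $\mu=0$, then \eqref{FH} holds with $\beta=0$ by concavity of $\lambda$, and $\phi_0$ is constant.

Let $\kappa>\kappa_*(E)$. Apply Lemma~\ref{spindle} to $\phi_\beta+\delta$ with a small $\delta>0$; for $\mu>0$, adding $\delta$ strictly lowers the Rayleigh quotient. We obtain a closed $M$, a set $S$ and a function $f$ with $\|f\|=1$, $\cE(f)\leq\mu$ and $\|f\|_S^2<\kappa$. Let $\Pi$ be the orthogonal projection onto $f$, and put
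\[
\cV_+=t\|(1-\Pi)\cdot\|^2,\qquad\cV_-=a\cE+b\|\cdot\|^2.
\]
A normalized ground state $f_t$ of $H=(1-a)\Delta+t(1-\Pi)-b$ has energy at most $E$. Therefore $t\|(1-\Pi)f_t\|^2\leq E+b$, and $\|f_t\|_S^2<\kappa$ for large $t$.

(iii) Fix $\beta>0$. Since $\lambda(\beta)<\lambda_*$, Lemma~\ref{spindle} yields $M$ and $S$ with $\min\sigma(\Delta+\beta\one_S)<\lambda_*$. The normalized ground state $f$ of $H=(1-a)(\Delta+\beta\one_S)-b$ has energy below $E_*$, and $\|f\|_S^2\leq\lambda_*/\beta$. Let $\beta\to\infty$.
\end{proof}

\begin{remark}
To obtain \eqref{explicit}, let $h=r^{n-1}$ and let $\bar u$ be the $h$-weighted mean of $u$ on $(0,\rho)$. With $F(s)=\min\{1,(s/\rho)^n\}$ we have $u(r)-\bar u=\int_0^R(F(s)-\one_{s>r})u'(s)\,\dd s$. The square of the kernel is at most $F(s)^2+\one_{r<s<\rho}$. By Cauchy--Schwarz, with norms in $L^2(h\,\dd r)$,
\[
\|u-\bar u\|^2\leq\Bigl(\frac{2R^n\rho^{2-n}}{n^2-4}+\frac{\rho^2}{2n}\Bigr)\|u'\|^2\leq R^n\rho^{2-n}\|u'\|^2.
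\]
Hence $\lambda_*\geq\rho^{n-2}/R^n$. Since $\|\bar u\|^2\leq(R/\rho)^n\int_0^\rho u^2h$, the bound follows from \eqref{FH}.
\end{remark}

\section{Spectral subspaces of the Laplacian and thick sets}\label{s3}

In this section $\Ric\geq-k$ and $E>0$. Let $\cP_E$ be the space of real functions in the range of $\chi_{[0,E]}(\Delta)$. These functions are smooth, and it suffices to prove Theorem~\ref{thm2} for them. Put $\cM_rF(x)=\sup_{B_r(x)}|F|$ and $P_t=\e^{-t\Delta}$. We use the Bakry--\'Emery estimate $|\nabla P_tg|\leq\e^{kt}P_t|\nabla g|$ and Wang's Harnack inequality \cite{Wan},
\[
(P_tg)^2(y)\leq P_t(g^2)(x)\exp\Bigl(\frac{k\,d(x,y)^2}{1-\e^{-2kt}}\Bigr).
\]
The factor $k/(1-\e^{-2kt})$ is read as $1/(2t)$ for $k=0$, and it is always at most $k+1/(2t)$.

\begin{lemma}\label{maximal}
For $f\in\cP_E$ and $r>0$ we have
\[
\|\cM_rf\|\leq\e^{r\sqrt E+kr^2/2}\|f\|,\qquad
\|\cM_r\nabla f\|\leq\sqrt E\,\e^{r\sqrt{E+k}+kr^2/2}\|f\|.
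\]
\end{lemma}

\begin{proof}
Write $f=P_tg$ with $g\in\cP_E$ and $\|g\|\leq\e^{tE}\|f\|$. Then
\[
(\cM_r\nabla f)^2\leq\e^{2kt+kr^2+r^2/(2t)}P_t(|\nabla g|^2).
\]
Integrate over $M$, use $\|\nabla g\|^2\leq E\|g\|^2$, and take $t=r/(2\sqrt{E+k})$. The first inequality follows in the same way with $t=r/(2\sqrt E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
For $y\in B_R(x)$ we have $|f(x)|\leq|f(y)|+\int_0^R\cM_r\nabla f(x)\,\dd r$. Average over $y\in S\cap B_R(x)$ and take the $L^2$-norm in $x$. By Lemma~\ref{maximal},
\[
(1-\omega)^2\|f\|^2\leq\frac1\gamma\int_Sf(y)^2\int_{B_R(y)}\frac{\dd x}{\Vol B_R(x)}\,\dd y.
\]
Since $B_R(y)\subset B_{2R}(x)$, the inner integral is at most $\Vol_K(2R)/\Vol_K(R)$ by the Bishop--Gromov theorem.
\end{proof}

The next lemma requires nothing of $S$ beyond measurability.

\begin{lemma}\label{filter}
For real $\psi\in C[0,E]$ and $\varepsilon>0$ there is $C=C(\psi,\varepsilon,E,k)$ such that
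\[
\|\psi(\Delta)f\|_S\leq C\|f\|_S+\varepsilon\|f\|,\qquad f\in\cP_E.
\]
\end{lemma}

\begin{proof}
It suffices to treat $\psi(\Delta)=\Delta$. Polynomials then follow by induction, and continuous functions by the Weierstrass theorem.

Let $\|f\|=1$, $u=\Delta f$ and $G=|\nabla f|$. The integrated Bochner formula gives $\|\nabla G\|^2\leq\|\Delta f\|^2+k\|\nabla f\|^2$. So $u$ and $G$ are bounded in $W^{1,2}(M)$ in terms of $E$ and $k$. Below, $C_0$ depends only on $E$ and $k$.

Let $\delta\in(0,1)$ and test the equation $\Delta f=u$ with $v=\max\{-\delta G,\min\{f,\delta G\}\}$. Almost everywhere, $\nabla v=\nabla f$ on $\{|f|\leq\delta G\}$ and $|\nabla v|\leq\delta|\nabla G|$ elsewhere. Hence
\[
\int_{\{|f|\leq\delta G\}}G^2\leq\delta\|G\|\bigl(\|u\|+\|\nabla G\|\bigr),
\]
and consequently
\begin{equation}\label{first}
\|G\|_S^2\leq\delta^{-2}\|f\|_S^2+C_0\delta.
\end{equation}

Next let $\eta\in(0,1)$. Choose $\eta'\in(0,\eta)$ and a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\eta']$, $\chi=0$ on $[\eta,\infty)$ and $|s\chi'(s)|\leq\eta$. Put $v=u\chi(G/|u|)$, with $v=0$ where $u=0$. This is a Lipschitz function of $(u,G)$, so $v\in W^{1,2}(M)$. The chain rule gives $G|\nabla v|\leq\eta|u|(2|\nabla u|+|\nabla G|)$. Therefore
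\[
\int_{\{G\leq\eta'|u|\}}u^2\leq\int vu=\int\langle\nabla v,\nabla f\rangle\leq C_0\eta.
\]
Thus $\|u\|_S^2\leq\eta'^{-2}\|G\|_S^2+C_0\eta$. Insert \eqref{first}, and choose first $\eta$ and then $\delta$ small.
\end{proof}

\begin{lemma}\label{gradient}
Let $0<\tau<\tau_1$. There are $L\geq2$ and $\eta\in(0,1)$, depending only on $n,\tau,\tau_1$, with the following property. Let $k\leq\eta$, $0\leq\lambda\leq\tau^2$ and $m\geq1$. Let $u$ be smooth, put $r=\Delta u-\lambda u$, and assume that $|u|<m$ and $|r|,|\nabla r|\leq\eta$ on $\overline{B_L(x)}$. Then $|\nabla\arcsin(u/m)|\leq\tau_1$ on $B_1(x)$.
\end{lemma}

\begin{proof}
Put $\theta=\arcsin(u/m)$ and $q=|\nabla\theta|^2$. Then $-\Delta\theta=(q-\lambda)\tan\theta-r/(m\cos\theta)$. Bochner's formula gives
\begin{equation}\label{bochner}
-\tfrac12\Delta q\geq\frac{q(q-\lambda)-\eta\sqrt q-2\eta q}{\cos^2\theta}+\tan\theta\,\langle\nabla\theta,\nabla q\rangle.
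\end{equation}
By Laplacian comparison there is a function $\varphi$ of $d(x,\cdot)$ with $\one_{B_{L/2}(x)}\leq\varphi\leq\one_{B_L(x)}$ such that $|\nabla\varphi|\leq C\sqrt\varphi/L$ and $\Delta\varphi\leq C/L$ in the barrier sense, where $C=C(n)$.

Consider a positive maximum of $Q=\varphi q$. By Calabi's argument we may assume that $\varphi$ is smooth there. At this point $\varphi\nabla q=-q\nabla\varphi$ and $-\varphi\Delta q\leq Cq/L$. Multiplying \eqref{bochner} by $\varphi\cos^2\theta/q$, we obtain
\[
Q\leq\tau^2+\eta(2+Q^{-1/2})+C(1+Q^{1/2})/L.
\]
For small $\eta$ and large $L$ this forces $Q\leq\tau_1^2$.
\end{proof}

\begin{proposition}\label{window}
Let $0<\tau<\pi/2$ and $E=\tau^2$. There are $k_0,\delta\in(0,1)$ and $C_1$, depending only on $n$ and $\tau$, such that the following holds if $k\leq k_0$ and $S$ is $(1,\gamma)$-thick. If $u\in\cP_E$ and $\|(\Delta-\lambda)u\|\leq\delta\|u\|$ for some $\lambda\in[0,E]$, then $\|u\|\leq C_1\gamma^{-1/2}\|u\|_S$.
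\end{proposition}

\begin{proof}
Fix $\tau_1\in(\tau,\pi/2)$ and take $L,\eta$ from Lemma~\ref{gradient}. Choose $\varepsilon>0$ so small that $m=\e^{\varepsilon(L+1)}$ satisfies $\arcsin(1/m)>\tau_1$. Put
\[
c=\sin\bigl(\arcsin(1/m)-\tau_1\bigr),\qquad\eta_1=\frac{\min\{c,\eta\}}{2m},\qquad k_0=\min\Bigl\{\eta,\frac{\varepsilon^2}{n-1}\Bigr\}.
\]
For $0\leq\Phi\in L^1(M)$, let $\bar\Phi(y)$ be its mean over $B_1(y)$, and put $\Phi^*(x)=\sup_y\e^{-2\varepsilon d(x,y)}\bar\Phi(y)$. By the Bishop--Gromov theorem,
\[
\Phi^*(x)\leq C\int_M\frac{\e^{-2\varepsilon d(x,z)}\Phi(z)}{\Vol B_1(z)}\,\dd z
\quad\text{and}\quad
\int_M\e^{-2\varepsilon d(x,z)}\,\dd x\leq C\Vol B_1(z).
\]
Hence $\int\Phi^*\leq C\int\Phi$ with $C=C(n,\tau)$. The choice $\Phi=(\cM_1u)^2$ shows that $\e^{-\varepsilon d(x,\cdot)}u$ is bounded for every $x$.

Now put $r=(\Delta-\lambda)u\in\cP_E$ and
\[
\Phi=(\cM_1r)^2+(\cM_1\nabla r)^2+\gamma^{-1}\one_Su^2.
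\]
We claim that $\Phi^*\geq\eta_1^2u^2$ everywhere. Suppose that this fails at $x_0$. Let $N=\sup_y\e^{-\varepsilon d(x_0,y)}|u(y)|>0$, and choose $x_1$ with $\e^{-\varepsilon d(x_0,x_1)}|u(x_1)|>\e^{-\varepsilon}N$. Normalize $u$ by $u(x_1)=1$. For $y\in\overline{B_L(x_1)}$ we then have $N\e^{\varepsilon d(x_0,y)}<m$, and so
\[
|u(y)|<m,\qquad\bar\Phi(y)\leq\eta_1^2m^2.
\]
Since $r^2+|\nabla r|^2\leq\bar\Phi$, Lemma~\ref{gradient} applies and gives $u\geq c$ on $B_1(x_1)$. By thickness, $\bar\Phi(x_1)\geq c^2>\eta_1^2m^2$. This contradiction proves the claim.

Integrating the claim and using Lemma~\ref{maximal}, we find
\[
\eta_1^2\|u\|^2\leq C\delta^2\|u\|^2+C\gamma^{-1}\|u\|_S^2.
\]
It remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
By scaling we may assume $R=1$. Let $\psi_1,\dots,\psi_l$ be a continuous partition of unity on $[0,E]$ whose supports have diameter at most $\delta$. Proposition~\ref{window} applies to each $\psi_i(\Delta)f$. Together with Lemma~\ref{filter}, used with $k=1$, this gives
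\[
\|f\|\leq C_1\gamma^{-1/2}\sum_{i=1}^l\|\psi_i(\Delta)f\|_S\leq C_1\gamma^{-1/2}l\bigl(C_\varepsilon\|f\|_S+\varepsilon\|f\|\bigr).
\]
Choose $\varepsilon=\gamma^{1/2}/(2C_1l)$.
\end{proof}

\section{A weighted model space with positive curvature}\label{s4}

By a \emph{pair} $(A,m)$ on an open subset of $\R^8$ we mean a smooth positive definite symmetric matrix field $A$ and a smooth function $m>0$. A pair defines the metric $g=mA^{-1}$ and the measure $m\,\dd x=\e^{-W}\dd\mathrm{vol}_g$. The eigenvalue equation of the associated weighted Laplacian is
\begin{equation}\label{eig}
\dv(A\nabla u)+\lambda mu=0,
\end{equation}
where $\dv$ and $\nabla$ are Euclidean. We work with the Bakry--\'Emery tensor
\[
\cR=\cR(A,m)=\Ric_g+\operatorname{Hess}_gW-\tfrac12\,\dd W\otimes\dd W.
\]
It does not change if $A$ or $m$ is multiplied by a positive constant. Its components are combinations of second derivatives, and of products of two first derivatives, of $A$ and $\ln m$, with coefficients depending smoothly on $A$.

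This has the following consequence. Suppose that at some point $|A^{\pm1}|\leq C$ and $|\partial^iA|+|\partial^i\ln m|\leq C\ell^{-i}$ for $i=1,2$. Then, for symmetric $B$ and $\varepsilon\leq1/(2C)$, we have at that point
\begin{equation}\label{stab}
|\partial^iB|\leq\varepsilon\ell^{-i}\ \ (i=0,1,2)\quad\Longrightarrow\quad|\cR(A+B,m)-\cR(A,m)|\leq C'\varepsilon\ell^{-2},
\end{equation}
where $C'$ depends only on $C$.

A \emph{time change} multiplies the metric and the measure by the same factor $\e^{2\varphi}$. It leaves $A$, and hence the harmonic functions, unchanged. It replaces $W$ by $W+6\varphi$. By the conformal transformation rules (cf.\ \cite{Stu}), it replaces $\cR$ by
\begin{equation}\label{time}
\cR+\bigl(\Delta_g\varphi+\langle\dd W,\dd\varphi\rangle_g\bigr)g-24\,\dd\varphi\otimes\dd\varphi-4(\dd\varphi\otimes\dd W+\dd W\otimes\dd\varphi).
\end{equation}
In particular, if $W=0$ and $\e^{2\varphi}=Z^{1/12}$, the new tensor is at least
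\begin{equation}\label{timeZ}
\Ric_g+\frac{\Delta_gZ}{24Z}\,g.
\end{equation}
We keep the sign convention $\Delta\geq0$ in Euclidean space as well.

\begin{lemma}\label{bumps}
Let $Z$ be a superposition, with positive weights and converging locally in $C^2$, of translates of the functions $k_\ell(x)=(1+|x|^2/\ell^2)^{-5/2}$, $\ell>0$. Put $\ell_Z=(Z/\Delta Z)^{1/2}$. Then $|\partial^i\ln Z|\leq C\ell_Z^{-i}$ for $i=1,2$. Moreover, $\cR(I+B,Z^{1/12})>0$ wherever $|\partial^iB|\leq\varepsilon_0\ell_Z^{-i}$ for $i=0,1,2$. Here $C$ and $\varepsilon_0>0$ are absolute constants.
\end{lemma}

\begin{proof}
In $\R^8$ we have $\Delta k_1=5(8+|x|^2)(1+|x|^2)^{-9/2}$. Hence $|\partial^2k_\ell|\leq C\Delta k_\ell$ and $|\nabla k_\ell|^2\leq5k_\ell\Delta k_\ell$. Both inequalities pass to $Z$, the second by Cauchy--Schwarz. Now apply \eqref{timeZ} and \eqref{stab}.
\end{proof}

Write $x=(x',x'')\in\C^2\times\C^2$ and $x''=(z_1,z_2)$. Let $\sigma_\tau(x)=(x',\e^{\mathrm{i}\tau}x'')$, and let $X$ be the generator of this circle action. A set is \emph{invariant} if all $\sigma_\tau$ preserve it. A function is \emph{odd} if it changes sign under $\sigma_\pi$. A pair or a matrix field is \emph{even} if $\sigma_\pi$ preserves it.

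\begin{lemma}\label{correct}
Let $(A,m)$ be an even pair and $u$ a smooth odd function on an invariant open set. Suppose that $F=\dv(A\nabla u)+\lambda mu$ is supported in a relatively closed invariant set $\Gamma$ on which $\nabla u\neq0$. Put
\[
G=-\frac12\Bigl(\int_0^\pi F\circ\sigma_\tau\,\dd\tau\Bigr)X,\qquad
B=\frac{G\otimes\nabla u+\nabla u\otimes G-\langle G,\nabla u\rangle I}{|\nabla u|^2},
\]
with $B=0$ outside $\Gamma$. Then $B$ is smooth, symmetric and even, and $u$ solves \eqref{eig} with $A-B$ in place of $A$.
\end{lemma}

\begin{proof}
We have $B\nabla u=G$ and $\dv G=-\frac12(F\circ\sigma_\pi-F)=F$. Both $G$ and $\nabla u$ change sign under $\sigma_\pi$.
\end{proof}

We mostly use the lemma in the following situation. The set $\Gamma$ is a compact shell, and the data $(A,m,u,\lambda)$ converge in $C^4(\Gamma)$ to data which solve \eqref{eig} and satisfy $\cR>0$ and $\nabla u\neq0$ on $\Gamma$. Then $B\to0$ in $C^2$, so that eventually $\cR(A-B,m)>0$ on $\Gamma$. We call this \emph{correcting on $\Gamma$}. It is enough that the convergence holds after dilating $\R^8$ and multiplying $A$, $m$ and $u$ by constants.

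The next lemma provides solutions which are guided along a half-line.

\begin{lemma}\label{guide}
Let $L\geq2$, $\varsigma=(1-L^{-2})^{1/2}$ and $p(s)=\min\{s,\varsigma s\}$. On $\R^6=\R^5\times\R\ni(\xi,s)$ there are smooth functions $\beta\geq0$ and $U>0$ such that $V=\e^{\varsigma s}U$ solves
\[
(\Delta+1)V=L^{-2}\e^{\varsigma s}\beta
\]
and the following holds.
\begin{enumerate}[(a)]
\item $\beta$ is supported in $\{|\xi|\leq L,\ s\geq0\}$, and $U\geq c>0$ on this set. Everywhere, $|\partial^i\beta|+|\partial^iU|\leq C_iL^{-i}$. The constants do not depend on $L$.
\item $|\partial^iV|\leq C_{i,L}\e^{p(s)}$ and $V\geq c_L(1+|\xi|+|s|)^{-3}\e^{p(s)-|\xi|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
From now on, $\chi\colon\R\to[0,1]$ is a fixed smooth function with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $\beta=\chi(2-2|\xi|/L)\chi(s/L^2)$. Let $V$ be the convolution of $L^{-2}\e^{\varsigma s}\beta$ with the Green kernel of $\Delta+1$. Completing the square in the heat kernel gives
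\[
U(\xi,s)=\int_0^\infty L^{-2}\e^{-t/L^2}\,(\e^{-t\Delta}\beta)(\xi,s+2\varsigma t)\,\dd t.
\]
This proves the upper bounds in (a). If $|\xi|\leq L$, $s\geq0$ and $L^2\leq t\leq2L^2$, then $s+2\varsigma t\geq L^2$. The heat average in the integrand is then bounded below by an absolute constant, which proves the lower bound.

The derivatives of the source are bounded by multiples of $\e^{\varsigma s}\one_{s\geq0}$, and the integral of the Green kernel over $\xi$ is $\e^{-|s|}/2$. This gives the upper bound in (b). The Green kernel at $w$ is at least $c(1+|w|)^{-3}\e^{-|w|}$. Restricting the convolution to the unit ball around $(0,\max\{s,0\}+L^2+1)$ gives the lower bound.
\end{proof}

For $L\geq16$ put $y=(|z_1|-L,|z_2|-L,x')\in\R^6$ and $\theta_i=L\arg z_i$. Thus $|y|$ is the distance to the torus $\{y=0\}$. On $\{|y|\leq8\}$, the map $x\mapsto(y,\theta)$ locally differs from an isometry by $O(1/L)$, together with its derivatives.

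\begin{proposition}\label{model}
There is $L\geq16$, and for all large $J$ there are an even pair $(A_J,m_J)$ on $\R^8$ with $\cR>0$ and a smooth odd solution of $\dv(A_J\nabla u_J)=0$, with the following properties.
\begin{enumerate}[(a)]
\item On $\{|y|\geq3\}$ the data do not depend on $J$, and $\nabla u_J\neq0$ on $\{3\leq|y|\leq5\}$. For large $|x|$, the data $A_J$, $m_J$, $u_J$ are positive constant multiples of $I$, $|x|^{-5/12}$, $\re z_1$.
\item On $\{|y|\leq3\}$, $A_J^{\pm1}$ and $m_J^{\pm1}$ are bounded uniformly in $J$. On $\{|y|\leq1/2\}$, $u_J\to0$ uniformly.
\item There are uniformly bounded, smooth, even, symmetric matrix fields $D_J$, supported in $\{|y|\leq4\}$ and independent of $J$ on $\{|y|\geq3\}$, with
\[
\dv(D_J\nabla u_J)=-m_Ju_J\quad\text{on }\{|y|\leq3\}.
\]
Moreover, $\cR(A_J+\lambda D_J,m_J)>0$ for $0\leq\lambda\leq\lambda_0$, where $\lambda_0>0$ is independent of $J$.
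\end{enumerate}
\end{proposition}

\begin{proof}
We choose first $L$ large, and then a frequency $N_0$ large in terms of $L$. In Steps 1, 2 and 4, pairs are written in the coordinates $(y,\theta)$. Using a cutoff in $|y|$, choose an even matrix field $A^0$ which equals $I$ in the coordinates $(y,\theta)$ on $\{|y|\leq6\}$ and equals $I$ in the coordinates $x$ on $\{|y|\geq7\}$. In the coordinates $x$ we have $\|A^0-I\|_{C^2}\leq C/L$.

\medskip\noindent\emph{Step 1: the modes.}
Choose $N_j$, $j\geq0$, such that $LN_j$ is an odd integer and $\varsigma^{-1/3}\leq N_{j+1}/N_j\leq\varsigma^{-1/2}$. Put
\[
w_j=N_j^{-1/8},\qquad d_j=N_j^{-1/4},\qquad\ell_j=L/N_j,\qquad r_0=2,\qquad r_{j+1}=r_j-6w_j.
\]
For large $N_0$, all $r_j$ exceed $1$. For even $j$ let $\alpha_j=N_j\theta_1$ and $\Pi_j=\partial_{\theta_1}\otimes\partial_{\theta_1}$; for odd $j$ use $\theta_2$ instead. The functions $\cos\alpha_j$ are odd.

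Put $v_0(y)=\int_{\bS^5}\e^{N_0(y\cdot\omega-2)}\,\dd\omega$ and $q_0=0$. For $j\geq1$, let $\Omega_j$ be a maximal $d_j$-separated subset of $\bS^5$, and put
\[
v_j(y)=\sum_{\omega\in\Omega_j}V_\omega\bigl(N_j(y-r_j\omega)\bigr).
\]
Here the index $\omega$ means that the $s$-axis in Lemma~\ref{guide} is rotated into the direction $\omega$. Define $q_j$ by
\begin{equation}\label{mode}
\Delta v_j+N_j^2(1-q_j)v_j=0,\quad\text{that is,}\quad\dv\bigl((I-q_j\Pi_j)\nabla(v_j\cos\alpha_j)\bigr)=0.
\end{equation}
This equation also holds for $j=0$. We have $y\cdot\omega\leq|y|$ for all $\omega$, and some $\omega\in\Omega_j$ lies within $d_j$ of the direction of $y$. So Lemma~\ref{guide}(b) gives, for $|y|\leq2$ and $i\leq4$,
\begin{equation}\label{size}
v_j\geq\e^{N_jp(|y|-r_j)-C_LN_j^{3/4}},\qquad|\partial^iv_j|\leq\e^{N_jp(|y|-r_j)+C_LN_j^{3/4}}.
\end{equation}
For $j=0$ these bounds follow directly from the definition.

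For $j\geq1$, the function $q_j$ is supported in the disjoint tubes
\[
\{y\cdot\omega\geq r_j,\ |y-(y\cdot\omega)\omega|\leq\ell_j\},\qquad\omega\in\Omega_j.
\]
In particular, $q_j=0$ for $|y|\leq r_j$. In the tube belonging to $\omega$ we have, with arguments as in the definition of $v_j$,
\[
q_j=L^{-2}\beta_\omega\Big/\Bigl(U_\omega+\sum_{\omega'\neq\omega}\e^{\varsigma N_jy\cdot(\omega'-\omega)}U_{\omega'}\Bigr).
\]
There $y\cdot(\omega'-\omega)\leq-d_j^2/2+\ell_j\leq-d_j^2/4$. Hence the sum is $O(\exp(-cN_j^{1/2}))$ in $C^2$. For large $N_0$, Lemma~\ref{guide}(a) yields
\begin{equation}\label{qbound}
|\partial^iq_j|\leq CL^{-2}\ell_j^{-i},\qquad i=0,1,2,
\end{equation}
with an absolute constant $C$.

\medskip\noindent\emph{Step 2: switching between the modes.}
Put $c_0=1$ and $c_{j+1}=c_j\exp(-3w_j(N_j+\varsigma N_{j+1}))$. Define $A_J$ and $u_J$ as follows.
\begin{itemize}
\item On $\{2\leq|y|\leq6\}$, let $A_J=I$ and $u_J=u^0:=v_0\cos\alpha_0$.
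\item On $\{|y|\leq r_J\}$, let $A_J=I$ and $u_J=c_Jv_J\cos\alpha_J$.
\item On the $j$-th layer $\{r_{j+1}\leq|y|\leq r_j\}$, $0\leq j<J$, write $t=(r_j-|y|)/w_j\in[0,6]$ and let
\begin{align*}
u_J&=\chi(5-t)\,c_jv_j\cos\alpha_j+\chi(t-1)\,c_{j+1}v_{j+1}\cos\alpha_{j+1},\\
A_J&=I-\chi(t)\,q_{j+1}\Pi_{j+1}+B,
\end{align*}
with $B$ as below.
\end{itemize}
These definitions fit together smoothly. With $B=0$, \eqref{mode} shows that the equation holds except where $t\in[1,2]$ or $t\in[4,5]$.

In either of these regions write $u_J=v\cos\alpha+\tilde v\cos\tilde\alpha$, where $\alpha=N\theta$, $\tilde\alpha=\tilde N\tilde\theta$, and the tilde marks the mode which is being cut off. The error in the equation has the form $F(y)\cos\tilde\alpha$. Let the only non-zero entries of $B$ be
\[
B_{\theta\theta}=\frac{F\cos\alpha\cos\tilde\alpha}{N^2v}-\frac{2F\tilde v\sin^2\tilde\alpha}{N^2v^2},\qquad
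B_{\theta\tilde\theta}=B_{\tilde\theta\theta}=\frac{2F\sin\alpha\sin\tilde\alpha}{N\tilde Nv}.
\]
Then $B$ is even, and
\[
B\nabla u_J=-\frac FN\sin\alpha\cos\alpha\cos\tilde\alpha\;\partial_\theta-\frac{2F}{\tilde N}\sin^2\alpha\sin\tilde\alpha\;\partial_{\tilde\theta}.
\]
The divergence of this field is $-F\cos\tilde\alpha$. Hence $\dv(A_J\nabla u_J)=0$.

By \eqref{size}, on the $j$-th layer
\[
\ln\frac{c_{j+1}v_{j+1}}{c_jv_j}=(t-3)w_j(N_j-\varsigma N_{j+1})+O_L(N_j^{3/4}),
\]
and $w_j(N_j-\varsigma N_{j+1})\geq(1-\varsigma^{1/2})N_j^{7/8}$. So in both regions the mode being cut off is the smaller one. Derivatives cost at most a factor $\exp(O_L(N_j^{3/4}))$, again by \eqref{size}. Therefore
\begin{equation}\label{Bbound}
\|B\|_{C^2}\leq\exp(-c_LN_j^{7/8}).
\end{equation}
Moreover, $|u_J|\leq\exp(-N_J/2+C_LN_J^{3/4})\to0$ on $\{|y|\leq1/2\}$. We put $A_J=A^0$ on $\{|y|\geq6\}$.

\medskip\noindent\emph{Step 3: the time change.}
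For $|y_0|\leq2$ and $0<\ell\leq1$, put
\[
Z_{y_0,\ell}(x)=\ell^{-2}\int_{\{y=y_0\}}k_\ell(x-\tilde x)\,\dd\tilde x,
\]
where we integrate with respect to area on the torus $\{y=y_0\}$. This function depends only on $y$. The torus has area at most $Cr^2$ in any ball of radius $r$, and at least $cr^2$ if the ball is centred on it and $r\leq1$. Hence, with absolute constants,
\begin{equation}\label{Zbound}
Z_{y_0,\ell}\leq C(1+|y-y_0|/\ell)^{-3},\qquad
\min\{Z_{y_0,\ell},\ell^2\Delta Z_{y_0,\ell}\}\geq c\ \text{ if }|y-y_0|\leq8\ell.
\end{equation}
Call $\{r\omega:r_j\leq r\leq r_{j-1}\}$, $\omega\in\Omega_j$, the segments of generation $j$. Let $Y_j$ consist of points placed at spacing $\ell_j$ along all of them. For $J\leq\infty$ put
\[
Z_J=Z_{0,1}+\sum_{j=1}^J\sum_{y_0\in Y_j}Z_{y_0,\ell_j}.
\]

A segment of generation $j$ at distance $d$ from $y$ contributes at most $C(1+d/\ell_j)^{-2}$. Given $y$, at most one segment in each generation has $d<d_j/4$. Since $d_j\ll w_j$, this happens in at most three generations. All other segments together contribute at most
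\[
C\sum_jd_j^{-5}(\ell_j/d_j)^2=CL^2\sum_jN_j^{-1/4}\leq1
\]
if $N_0$ is large. Thus $Z_J$ is bounded by an absolute constant.

By \eqref{Zbound}, we now have $Z_J\geq c$ and $\ell_{Z_J}\leq C$ on $\{|y|\leq8\}$. We also have $\ell_{Z_J}\leq C\ell_j$ wherever $q_j$ enters $A_J$. These constants are absolute. Combining this with \eqref{qbound}, \eqref{Bbound} and the bound for $A^0$, we obtain in the coordinates $x$
\begin{equation}\label{small}
|\partial^i(A_J-I)|\leq\tfrac12\varepsilon_0\,\ell_{Z_J}^{-i},\qquad i=0,1,2,
\end{equation}
if $L$ and then $N_0$ are large. We fix $L$ and $N_0$ accordingly. By Lemma~\ref{bumps}, $\cR(A_J,Z_J^{1/12})>0$.

Since $\sum_j\ell_j^3\,\#Y_j<\infty$, we have $Z_J\to Z_\infty$ in $C^\infty_{\mathrm{loc}}(\{|y|>2\})$, and
\begin{equation}\label{Zinf}
Z_\infty=c_\infty|x|^{-5}+O(|x|^{-6})\qquad(|x|\to\infty)
\end{equation}
with $c_\infty>0$ and corresponding bounds for the derivatives. Lemma~\ref{bumps} also gives $\cR(A^0,Z_\infty^{1/12})>0$ on $\{|y|>2\}$. Put
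\[
m_J=\bigl(Z_J+\chi(4|y|-9)(Z_\infty-Z_J)\bigr)^{1/12}.
\]
For large $J$ we have $\cR(A_J,m_J)>0$ everywhere, and (b) holds.

\medskip\noindent\emph{Step 4: the matrices $D_J$.}
For $0\leq j\leq J$, define $\chi_j(|y|)$ to be $\chi(t)$ on layer $j-1$ and $\chi(6-t)$ on layer $j$, as far as these layers exist. Put $\chi_0=\chi(4-|y|)$ on $\{|y|\geq2\}$, $\chi_J=1$ on $\{|y|\leq r_J\}$, and $\chi_j=0$ elsewhere. Then $\chi_j=1$ wherever the $j$-th mode occurs in $\{|y|\leq3\}$. No other mode in the same angular variable meets the support of $\chi_j$. Since the density $m_J$ is independent of $\theta$, the matrix field
\[
D_J=m_J\sum_{j=0}^J\chi_jN_j^{-2}\,\Pi_j
\]
satisfies the equation in (c).

The functions $\chi_jN_j^{-2}$ are bounded in $C^2$ uniformly in $j$. So Lemma~\ref{bumps} gives $|\partial^iD_J|\leq C\ell_{Z_J}^{-i}$ on $\{|y|\leq9/4\}$ for $i\leq2$. On this set, the curvature assertion in (c) follows from \eqref{small} and Lemma~\ref{bumps}. On $\{9/4\leq|y|\leq4\}$ it follows from smooth convergence as $J\to\infty$.

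The remaining steps alter the data only on $\{|y|\geq4\}$, and they do not depend on $J$.

\medskip\noindent\emph{Step 5: extension to $\R^8$.}
We use the usual duality proof of Runge approximation. For a harmonic polynomial $P$, the Lax--Milgram theorem in the homogeneous Sobolev space gives a unique solution $U_P=P+O(|x|^{-6})$ of $\dv(A^0\nabla U_P)=0$ on $\R^8$. We claim that $u^0$ lies in the closure of these functions in $L^2(O)$, where $O=\{|y|<11/2\}$.

Let $F\in L^2(O)$ be orthogonal to all $U_P$, and let $\psi$ be the decaying solution of $\dv(A^0\nabla\psi)=F$ on $\R^8$. Near infinity $\psi$ is harmonic. Green's formula for $\psi$ and $U_P$ on large balls shows that every coefficient in its expansion into spherical harmonics vanishes. The complement of $\overline O$ is connected and $A^0$ is smooth, so $\psi=0$ outside $\overline O$ by the classical unique continuation theorem. Since $u^0$ solves the homogeneous equation on all of $\{|y|<6\}$, testing with $\psi$ gives $\int Fu^0=0$. This proves the claim.

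By interior estimates, the approximation holds in $C^4(\{|y|\leq5\})$. Taking odd parts, we may assume that $P$ is odd.

Given such a $P$, choose an odd $l$ with $2l>\deg P$. Let $Q$ be the homogeneous harmonic polynomial of degree $2l$ whose restriction to $\bS^7$ is $P_l^{(1,1)}(2\re\langle x',x''\rangle)$, where $P_l^{(1,1)}$ is the Jacobi polynomial. In the variables $(x'\pm x'')/\sqrt2$, this is the $O(4)\times O(4)$-invariant spherical harmonic. It is odd, and it is invariant under the Hopf action $x\mapsto\e^{\mathrm{i}\tau}x$. The zeros of the Jacobi polynomial are simple and lie in $(-1,1)$, so $\nabla Q\neq0$ outside the origin.

Interpolate by a cutoff between $u^0$ and $U_{P+\varepsilon Q}$ on $\{4\leq|y|\leq5\}$. We have $\nabla u^0\neq0$ for $y\neq0$, because $v_0$ and its radial derivative are positive. If $U_P$ is close to $u^0$ and then $\varepsilon>0$ is small, we can therefore correct on this shell.

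At infinity, $U_{P+\varepsilon Q}=\varepsilon Q+O(|x|^{2l-1})$, with corresponding bounds for the derivatives. Cut off this remainder and the one in \eqref{Zinf} on a large shell $\{T\leq|x|\leq2T\}$, and correct there. This is possible because $\cR(I,|x|^{-5/12})\geq\frac5{24}|x|^{-2}$ by \eqref{timeZ}. For large $|x|$, the data are now positive constant multiples of $I$, $|x|^{-5/12}$ and $Q$.

\medskip\noindent\emph{Step 6: replacing $Q$ by a linear function.}
For $\nu\geq0$, let $h_\nu$ be the Berger metric on $\bS^7$ in which the Hopf circles are shortened by the factor $(1+\nu)^{-1/2}$. Its Ricci eigenvalues $6/(1+\nu)$ and $8-2/(1+\nu)$ are positive. Its volume form is a constant multiple of the round one, $\dd\omega$. The functions $Y^1=\re z_1$ and $Y^2=Q$ on $\bS^7$ are eigenfunctions of $h_\nu$ with eigenvalues
\[
\Lambda_1=7+\nu,\qquad\Lambda_2=2l(2l+6).
\]

Put $t=\ln|x|$. For functions $\nu(t)$ and $\vartheta(t)=\Theta'(t)$, consider the metric and the measure
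\begin{equation}\label{neck}
\e^{19\Theta/12}(\dd t^2+h_\nu),\qquad\e^{(6+19/12)\Theta}\,\dd t\,\dd\omega.
\end{equation}
Where $(\vartheta,\nu)=(1,0)$, this is the pair $(I,|x|^{-5/12})$ up to constant factors. For constant $(\vartheta,\nu)$, apply \eqref{time} to the product metric with $W=-6\vartheta t$ and $\varphi=19\vartheta t/24$. This gives
\begin{equation}\label{frozen}
\cR=\tfrac5{24}\vartheta^2\,\dd t^2+\Ric_{h_\nu}-\tfrac{19}4\vartheta^2h_\nu.
\end{equation}

Choose $\nu_1$ with $7+\nu_1>\Lambda_2$. Then choose $\vartheta_1\in(0,1)$ so small that \eqref{frozen} is positive along the polygonal path $(1,0)\to(\vartheta_1,0)\to(\vartheta_1,\nu_1)$. Starting at a large $t$, let $(\vartheta,\nu)$ run smoothly through this path, rest at its end for a time $T$, and return along it. The tensor $\cR$ of \eqref{neck} depends continuously on $\vartheta,\nu,\vartheta',\nu',\nu''$ and not on $\Theta$ itself. So it is positive if the path is traversed slowly enough, whatever the value of $T$.

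A function $w(t)Y^i$ is harmonic for \eqref{neck} if and only if
\[
w''+6\vartheta w'=\Lambda_iw.
\]
The inequalities $w>0$ and $w'>0$ persist as $t$ increases, and they imply $\nabla(wY^i)\neq0$. Continue the solution from Step 5 as $w_2Y^2$.

Shift $t$ so that the resting interval is $[0,T]$, and let $\mu_1>\mu_2>0$ be the positive characteristic roots there. Then $w_2$ and its derivatives are $O(\e^{\mu_2t})$ on $[0,T]$, uniformly in $T$. Let $w_1$ be the solution for $i=1$ which equals $\exp(\mu_1t-(\mu_1-\mu_2)T/2)$ on $[0,T]$. Use the function
\[
\chi(T-t)\,w_2Y^2+\chi(t)\,w_1Y^1.
\]
On $[0,1]$ and on $[T-1,T]$, the term being cut off is smaller than the other by a factor $O(\e^{-(\mu_1-\mu_2)T/2})$. For large $T$ we can correct on both shells.

After the return to $(\vartheta,\nu)=(1,0)$, we have $w_1=C_+\e^t+C_-\e^{-7t}$ with $C_+>0$. Cut off the second term on a distant shell and correct once more. This proves (a).
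\end{proof}

\section{Optimality of the energy range for the Laplacian}\label{s5}

On the unit sphere $\bS^8\subset\R^9$ consider the eigenfunction $f=\operatorname{Im}(X_1+\mathrm{i}X_2)^N$ with eigenvalue $\lambda=N(N+7)$. A rotation in the $(X_1,X_2)$-plane shows that every point is within distance $\pi/(2N)$ of the nodal set. The nodal points at which $\nabla f\neq0$ are dense in the nodal set.

Let $o$ be such a point. After an isometry which preserves $f$ up to sign, $o=(X_1,0,X_3,0,\dots,0)$ with $X_1>0$. Reversing the signs of $X_2,X_4,X_5,X_6$ fixes $o$ and changes the sign of $f$. So there are normal coordinates $x$ at $o$ in which $f$ is odd and $f=c\re z_1+O(|x|^2)$ with $c>0$. Let $(A^\circ,m^\circ)$ be the pair of the round metric in these coordinates, and put $r=|x|$.

\begin{lemma}\label{cone}
For every sufficiently small $\eta>0$ there is an even pair $(A,m)$ on $\{0<r<2\eta\}$ with $\cR>0$ which is round for $r\geq\eta$ and for which $f$ solves \eqref{eig}. Its metric is at most $Cr^{-5/12}\dd x^2$, with $C$ independent of $\eta$. As $s\to0$,
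\[
A(sx)\to I,\qquad s^{5/12}m(sx)\to c'|x|^{-5/12}\qquad\text{in }C^\infty_{\mathrm{loc}}(\R^8\setminus\{0\})
\]
for some $c'>0$.
\end{lemma}

\begin{proof}
For $\delta\in(0,1)$ put $Z=1+\chi(2-2r/\eta)(\delta/r)^5$ and $m=Z^{1/12}m^\circ$. Let $A=A^\circ-B$, where $B$ is given by Lemma~\ref{correct} for the error $F=\lambda(Z^{1/12}-1)m^\circ f$.

Consider first $r\leq\eta/2$, and put $\zeta=1-1/Z$. On the sphere, $\Delta r^{-5}=5r^{-7}(7r\cot r-6)\geq4r^{-7}$ for small $r$. By \eqref{timeZ}, $\cR(A^\circ,m)$ is at least $\zeta/(6r^2)$ times the round metric. We have
\[
|\partial^i(Z^{1/12}-1)|\leq C_i\zeta Z^{1/12}r^{-i},\qquad Z\leq2r^{-5},\qquad|\partial^if|+|\partial^iX|\leq C_ir^{1-i},
\]
where $X$ is the generator of $\sigma_\tau$. Hence
\[
|\partial^iB|\leq C_i\,\zeta\,r^{19/12-i}
\]
with constants independent of $\delta$ and $\eta$. By \eqref{stab} with $\ell=r$, we get $\cR(A,m)>0$ on $\{0<r\leq\eta/2\}$ if $\eta$ is small.

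On $\{\eta/2\leq r\leq\eta\}$, the pair converges smoothly to the round one as $\delta\to0$. So $\cR>0$ there for small $\delta$. The remaining assertions follow from the bounds on $B$ and $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Choose $N$ and $R_1>\pi/(2N)$ with $N(N+7)R_1^2\leq ER^2$. By scaling, it suffices to construct $(R_1,\rho)$-relatively dense sets and eigenfunctions with eigenvalue $\lambda=N(N+7)$.

Choose finitely many nodal points with $\nabla f\neq0$ whose covering radius is less than $R_1$. Let $\eta$ be so small that the balls of radius $2\eta$ around them are disjoint and Lemma~\ref{cone} applies. We carry out the following construction in each of these balls.

\medskip\noindent\emph{Step 1: inserting the model.}
Choose $T$ so large that the data of Proposition~\ref{model} have their final form on $\{|x|\geq T/2\}$, and so that $\{|y|\leq8\}\subset\{|x|<T/2\}$. Rescale the data of Lemma~\ref{cone} by $x\mapsto sx$, and multiply $A$, $m$ and $f$ by suitable constants. As $s\to0$, they converge smoothly on $\{T\leq|x|\leq2T\}$ to the data of the model. They solve \eqref{eig} with an eigenvalue $\lambda_s=O(s^{19/12})$.

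Let $O=\{|y|>4,\ |x|<T\}$. For small $s$, the Dirichlet problem
\[
\dv(A_J\nabla w_s)+\lambda_sm_Jw_s=-\lambda_sm_Ju_J\ \text{ in }O,\qquad w_s=0\ \text{ on }\partial O,
\]
has a unique solution. It is odd, it does not depend on $J$, and it tends to zero in $C^\infty(\overline O)$ as $s\to0$. Let $\psi\in C_c^\infty(O)$ be invariant under the circle action and equal to $1$ on $\{|y|\geq5,\ |x|\leq T/2\}$. On $\{|x|\leq T\}$ use the data
\[
A_J+\lambda_sD_J,\qquad m_J,\qquad u_J+\psi w_s.
\]
On $\{T\leq|x|\leq2T\}$, interpolate by a radial cutoff between the model and the rescaled data of Lemma~\ref{cone}.

By Proposition~\ref{model}(c), equation \eqref{eig} with eigenvalue $\lambda_s$ now holds outside the shells $\{3\leq|y|\leq5\}$ and $\{T/2\leq|x|\leq2T\}$. On these shells, the data are independent of $J$ and converge to those of the model as $s\to0$. So we can correct on them. Thus one small value of $s$ gives an exact solution and $\cR>0$ for all large $J$.

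Undo the rescaling. We obtain smooth metrics $g_J$ and measures $\e^{-W_J}\dd\mathrm{vol}_{g_J}$ on $\bS^8$ with $\cR>0$, and weighted eigenfunctions $f_J$ with eigenvalue $\lambda$. Outside the balls of radius $\eta$, they agree with the round metric, its volume, and $f$.

Let $\Sigma\subset\bS^8$ be the union of the inserted copies of $\{|y|<1/2\}$. By Proposition~\ref{model}(b), the weighted $L^2(\Sigma)$-norm of $f_J$ tends to zero. The full norm stays bounded below.

The $g_J$-diameter of each inserted part is $O(s^{19/24})$, uniformly in $J$. By Lemma~\ref{cone}, each modified ball therefore has diameter at most $C\eta^{19/24}$ if $s$ is small. Mark one point with $y=0$ in each ball. From any point, follow a round geodesic towards the nearest chosen nodal point until it first meets a modified ball. For small $\eta$, this shows that the marked points have $g_J$-covering radius at most some $R_2<R_1$, independent of $J$. By Proposition~\ref{model}(b), there is $\rho\in(0,(R_1-R_2)/2)$, independent of $J$, such that the $g_J$-balls of radius $\rho$ around the marked points lie in $\Sigma$.

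\medskip\noindent\emph{Step 2: removing the weight.}
Let $q=n-8\geq2$, and equip $M_J=\bS^8\times\bS^q$ with the metric
\[
g_J+\varepsilon_J^2\,\e^{-2W_J/q}g_{\bS^q}.
\]
Its Ricci tensor has no mixed terms. The horizontal part is
\[
\Ric_{g_J}+\operatorname{Hess}W_J-\tfrac1q\,\dd W_J\otimes\dd W_J\geq\cR>0.
\]
On vertical unit vectors it equals $(q-1)\varepsilon_J^{-2}\e^{2W_J/q}$ plus a function independent of $\varepsilon_J$. Choose $\varepsilon_J$ so small that $\Ric>0$ and that all fibres have diameter less than $\rho$.

The volume of $M_J$ projects to a constant multiple of $\e^{-W_J}\dd\mathrm{vol}_{g_J}$. Hence $f_J$ lifts to a Laplace eigenfunction with eigenvalue $\lambda$. The set $S_J=\Sigma\times\bS^q$ is $(R_1,\rho)$-relatively dense, and $\|f_J\|_{S_J}/\|f_J\|\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Necessity is Theorem~\ref{thm3}. For sufficiency, let $B_\rho(y)\subset S\cap B_R(x)$. Move from $y$ towards $x$ along a minimizing geodesic by the distance $\min\{d(x,y),3\rho/4\}$, and call the resulting point $y'$. Then $B_{\rho/4}(y')\subset S\cap B_{R-\rho/2}(x)$. By the Bishop--Gromov theorem, $S$ is $(R-\rho/2,(\rho/8R)^n)$-thick. Apply Theorem~\ref{thm2}(ii) at the scale $R-\rho/2$ with $\tau=\frac\pi2\bigl(1-\frac\rho{2R}\bigr)$.
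\end{proof}

\end{document}
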